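\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\def\ca{{\mathcal A}}
\def\bz{{\mathbb Z}}
\def\br{{\mathbb R}}
\def\bh{{\mathbb H}}
\def\sA{{\mathsf A}}
\def\sB{{\mathsf B}}
\def\eps{\varepsilon}
\def\itm#1{\item[$(#1)$]}

\title{Novikov-Shubin numbers and quasi-isometries\\ without amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let two finitely generated groups act simply transitively on the same set, with bilipschitz equivalent word metrics. Consider two positive almost local operators, each periodic for one of the groups, whose quadratic forms are comparable. For amenable groups they have the same Novikov-Shubin number $\alpha$. We show that in general the comparison determines exactly $\min(\alpha,2)$: every pair of values in $[2,\infty]$ occurs, with comparison constant arbitrarily close to $1$. The threshold $2$ remains sharp for rapidly decreasing kernels. Conjugation by an almost local unitary close to the identity can change the number from any value to any other.

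Then we consider open manifolds of finite volume. In each dimension at least $4$ we construct a family of them whose universal coverings have bounded geometry and are all quasi-isometric, while the Novikov-Shubin number of the Laplacian on functions takes every value in $[2,\infty]$.
\end{abstract}

\section{Introduction.}

This paper is about what remains of the quasi-isometry invariance of the Novikov-Shubin numbers when amenability is dropped. We first determine how much of these numbers is controlled by a comparison of quadratic forms. Then we show that invariance fails for the Laplacian on functions on open manifolds of finite volume.

\medskip

Guido and Isola \cite{GI} defined Novikov-Shubin numbers for amenable open manifolds, interpreted them as asymptotic dimensions, and proved that quasi-isometries preserve them. Their proof has two ingredients. A quasi-isometry gives norm estimates between spectral projections \cite{Roe}, and amenability gives a trace on the C$^*$-algebra of almost local operators, which turns those estimates into estimates on spectral density functions. Other invariance theorems follow a similar pattern. Gromov and Shubin \cite{GS} use the trace of a single group, and Sauer \cite{Sauer} treats a large class of amenable groups by means of an invariant measure on a coupling. Pittet and Saloff-Coste \cite{PS} showed that the decay of return probabilities is a quasi-isometry invariant of all finitely generated groups, but their theorem concerns Markov operators; see also \cite{BPS}.

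For two quasi-isometric non-amenable groups the norm estimates are still available, but there is no common trace. Gromov \cite[\S8.A]{Gromov} raised the question whether the Novikov-Shubin numbers are quasi-isometry invariants nonetheless; see also \cite{Luck}.

We do not settle that question for the Hodge Laplacians on coverings of closed manifolds. What we prove is that invariance fails under either of two relaxations: when the Laplacians are replaced by comparable almost local operators, and when the compact base is replaced by one of finite volume.

\medskip

The first part of the paper deals with almost local operators. A resolvent argument of classical type shows that comparable operators have the same value of $\min(\alpha,2)$. Our main result, Theorem \ref{main}, says that there is no further constraint. More generally, comparison of the $k$-th powers determines exactly $\min(\alpha,2k)$. Theorem \ref{rapid} gives examples just above the threshold with rapidly decreasing kernels and pure power laws. Thus, above dimension two, the asymptotic dimension depends on the periodic structure, and not only on the quadratic form and the coarse geometry.

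The proof rests on a family of pairs of projections, one periodic for each group, which are arbitrarily close in norm although the ratio of their traces is arbitrarily large. Both groups, and the quasi-isometry between them, stay fixed. We start from a bijection between a free product and a subgroup of index two, of the kind studied by Block, Weinberger and Whyte \cite{BW,Whyte}. Its $n$-th power is uniformly bilipschitz inside a wreath product, as observed by Dyubina \cite{Dyu}, and it trades an index $2^n$ for a bijection. The new step is to average over one finite group acting \emph{diagonally} on the $n$ coordinates. This detects the index, while making the set where the bijection differs from the natural $2^n$-to-one map negligible. Different scales are then placed in different spectral sectors of a lamplighter group, as in \cite{Grab}.

\medskip

The last part concerns the $L^2$-theory of Cheeger and Gromov \cite{CG}, where the trace is obtained by integrating over a base of finite volume. For a compact base, the Novikov-Shubin number on functions is a quasi-isometry invariant of the covering \cite{PS,BPS}. Theorem \ref{volume} shows that for a base of finite volume it can take every value in $[2,\infty]$ within one quasi-isometry class. The quasi-isometries are built piece by piece along a tree, in the manner of Behrstock and Neumann \cite{BN}.

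\section{Comparison of almost local operators.}

\begin{Dfn}
A \emph{periodic structure} on a countable set $X$ is a simply transitive left action of a finitely generated group. Two periodic structures $G$, $H$ are \emph{quasi-isometric} if the left invariant word metrics they induce on $X$ are bilipschitz equivalent. In this case they define the same C$^*$-algebra $\ca(X)$ of \emph{almost local} operators, namely the norm closure of the bounded finite propagation operators on $\ell^2(X)$.
\end{Dfn}

An operator is \emph{$G$-periodic} if it commutes with $G$. On the von Neumann algebra of such operators,
$$\tau_G(T)=\langle T\delta_x,\delta_x\rangle$$
is a faithful normal trace, independent of $x\in X$. For a positive $G$-periodic operator $A$, set
$$N_A(t)=\tau_G(\chi_{[0,t]}(A)),\qquad N^0_A(t)=N_A(t)-N_A(0).$$
With the normalization of \cite{GI}, the Novikov-Shubin numbers of $A$ are
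$$\underline\alpha(A)=2\liminf_{t\to0}\frac{\log N^0_A(t)}{\log t},\qquad
\overline\alpha(A)=2\limsup_{t\to0}\frac{\log N^0_A(t)}{\log t},$$
both being $\infty$ if $N_A^0$ vanishes near $0$. We write $\alpha(A)$ when they agree. Throughout, $A$ is $G$-periodic and is measured with $\tau_G$, while $B$ is $H$-periodic and is measured with $\tau_H$. We call $A$ and $B$ \emph{comparable} if $C^{-1}A\le B\le CA$ for some $C>0$.

We shall use the min-max principle in the following form. If two closed positive forms $q_1\le q_2$ are affiliated with a von Neumann algebra with a normal trace, then their spectral density functions satisfy $N_{q_2}\le N_{q_1}$. Indeed, the spectral projection of $q_2$ for $[0,t]$ has trivial intersection with that of $q_1$ for $(t,\infty)$.

The next proposition is the discrete version of the mechanism in \cite{GI}. We include it for contrast.

\begin{Prop}\label{amenable}
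Let $G$, $H$ be quasi-isometric periodic structures with $G$ amenable, and let $A,B\in\ca(X)$ be positive. If $A$ and $B$ are comparable, or are conjugate by a unitary in $\ca(X)$, then they have the same Novikov-Shubin numbers.
\end{Prop}
\begin{proof}
A generalized limit of averages of diagonal entries over F\o lner sets is a trace on $\ca(X)$. It agrees with $\tau_G$ on continuous functions of $A$ and with $\tau_H$ on continuous functions of $B$. So $N_A$ and $N_B$ can both be computed in its GNS representation. In the first case, min-max gives $N_A(t/C)\le N_B(t)\le N_A(Ct)$, and in particular $N_A(0)=N_B(0)$. In the second case $N_A=N_B$.
\end{proof}

Without amenability one has the following. Its proof is the familiar argument for the stability of recurrence, applied to the resolvent.

\begin{Prop}\label{below}
Let $A$, $B$ be positive operators, periodic for two structures on $X$, and let $k\geq1$ be an integer. If $A^k$ and $B^k$ are comparable, then
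$$\min(\underline\alpha(A),2k)=\min(\underline\alpha(B),2k).$$
\end{Prop}
\begin{proof}
The two operators have the same kernel. Let $P_0$ be the projection onto it, fix $x\in X$, and set
$$\varphi_A(s)=\big\langle\big(s(s+A^k)^{-1}-P_0\big)\delta_x,\delta_x\big\rangle
=\int_0^\infty\frac{s}{(s+u)^2}\,N^0_A(u^{1/k})\,du .$$
Define $\varphi_B$ in the same way. Since inversion reverses the operator order, $A^k\le CB^k$ gives $\varphi_B(s)\le\varphi_A(Cs)$.

If $0<a<\min(\underline\alpha(A),2k)$, then $N_A^0(t)=O(t^{a/2})$, hence $\varphi_A(s)=O(s^{a/2k})$. Therefore
$$N^0_B(t)\le2\varphi_B(t^k)=O(t^{a/2}),$$
so $\underline\alpha(B)\ge a$. Exchanging $A$ and $B$ completes the proof.
\end{proof}

We can now state the main theorem, which shows that Proposition \ref{below} cannot be improved.

\begin{Thm}\label{main}
There are quasi-isometric periodic structures $G$, $H$ on a set $X$ with the following property. Given $0\le\beta\le\alpha\le\infty$, $\eps>0$ and an integer $k\ge1$, there are injective positive operators $A,B\in\ca(X)$, periodic for $G$ and $H$ respectively, such that
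\begin{itemize}
\itm{i} $\alpha(A)=\alpha$ and $\alpha(B)=\beta$;
\itm{ii} $B=UAU^*$ for a unitary $U\in\ca(X)$ with $\|U-1\|\le\eps$;
\itm{iii} if $\beta\ge2k$, then
$$(1+\eps)^{-1}A^i\le B^i\le(1+\eps)A^i,\qquad i=1,\dots,k.$$
\end{itemize}
\end{Thm}

The groups and the basic projections are constructed in Section 3. The proof is completed in Section 4.

\section{Close projections with distant traces}

\subsection{A bijection which almost preserves cosets}

Let $K=(\bz/2)\wr\bz$. Denote by $K_L\subset K$ the subgroup of order $2^L$ generated by the lamps at the sites $1,\dots,L$. Its elements have word length $O(L)$. Let
$$\sA=K*\langle s\mid s^2=1\rangle,$$
and let $\sB$ be the kernel of the homomorphism $\sA\to\langle s\rangle$ which kills $K$. This is a finitely generated subgroup of index two. The map
$$\pi':\sA\to\sB,\qquad \pi'(b)=\pi'(bs)=b\quad(b\in\sB),$$
is two-to-one and commutes with left multiplication by $\sB$.

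\begin{Lemma}\label{bijection}
There are a bilipschitz bijection $\pi:\sA\to\sB$ with $\pi(1)=1$, and a set $S\subset\sA$ meeting each coset $yK$ in at most three points, such that $\pi=\pi'$ outside $S$.
\end{Lemma}
\begin{proof}
Let $Y$ be the set of elements whose normal form in the free product ends with $s$. Each coset $yK\ne K$ contains exactly one element of $Y$, and $K$ contains none. Each fibre $\{y,ys\}$ of $\pi'$ also contains exactly one element of $Y$. So $\pi'$ restricts to a bijection $\sA\setminus Y\to\sB$.

Choose distinct nontrivial elements $k_1,k_2\in K$, and put $S=Y\sqcup Yk_1\sqcup Yk_2$. Define $\sigma:S\to S$ by
$$\sigma(y)=yk_1\quad(y\in Y),\qquad \sigma(z)=zsk_2\quad(z\in Yk_1\cup Yk_2).$$
The first formula takes values in $Yk_1$ and the second in $Yk_2$. Hence $\sigma$ is injective and its image misses $Y$.

Let $R=\bigcup_{m\ge0}\sigma^m(Y)$, so that $\sigma(R)=R\setminus Y$. The map $\psi$ equal to $\sigma$ on $R$ and to the identity elsewhere is then a bijection $\sA\to\sA\setminus Y$. Set $\pi=\pi'\circ\psi$. It is a bijection onto $\sB$, it fixes $1$, and it equals $\pi'$ outside $S$. Finally, $y^{-1}\pi(y)$ takes finitely many values. So $\pi$ is a bijective quasi-isometry, and is therefore bilipschitz.
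\end{proof}

\subsection{Diagonal averages}

Fix $n,L\ge1$. Let $E$ be the projection on $\ell^2(\sA^n)$ which averages over the diagonal right action
$$(y_1,\dots,y_n)\mapsto(y_1k,\dots,y_nk),\qquad k\in K_L.$$
Define $J,J':\ell^2(\sA^n)\to\ell^2(\sB^n)$ on basis vectors by applying $\pi$, respectively $\pi'$, in every coordinate. Then $J$ is unitary and $\|J'\|=2^{n/2}$. Put
$$P=JEJ^*,\qquad P'=J'EJ'^*,\qquad r=2^{n-L},\qquad \delta=4\sqrt{nr}.$$
Both operators have finite propagation. The projection $P$ commutes with the left action of $\sA^n$, transported by $\pi$. The positive operator $P'$ commutes with the left action of $\sB^n$.

\begin{Lemma}\label{key}
With the notation above:
\begin{itemize}
\itm{i} all diagonal entries of $P$ equal $2^{-L}$, and all those of $P'$ equal $r$;
\itm{ii} $\|(J'-J)E\|\le\delta$, hence $\|P-P'\|\le\delta(2+\delta)$;
\itm{iii} if $\delta\le1/2$, the nonzero spectrum of $P'$ lies in $[(1-\delta)^2,(1+\delta)^2]$. The range projection $Q$ of $P'$ is then a continuous function of $P'$, its diagonal entries lie in $[4r/9,4r]$, and $\|P-Q\|\le2\delta$.
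\end{itemize}
\end{Lemma}
\begin{proof}
$(i)$ The action of $K_L$ is free, so $E$ has diagonal entries $2^{-L}$. The vector $J'^*\delta_x$ is the sum of $2^n$ basis vectors. Any two of them differ in some coordinate by right multiplication by $s$, so they lie in different $K_L$-orbits. Thus $\|EJ'^*\delta_x\|^2=2^n2^{-L}$.

$(ii)$ Let $\chi$ be the characteristic function of the set of tuples having some coordinate in $S$. Then $J'-J=(J'-J)\chi$. By Lemma \ref{bijection}, each $K_L$-orbit contains at most $3n$ such tuples among its $2^L$ points. Since the range of $E$ consists of functions constant on orbits, $\|\chi E\|^2\le3n2^{-L}$. Therefore
$$\|(J'-J)E\|\le(2^{n/2}+1)\sqrt{3n2^{-L}}\le\delta .$$

$(iii)$ Let $\iota$, $\iota'$ be the restrictions of $J$, $J'$ to the range of $E$. Then $\iota$ is an isometry, $\|\iota'-\iota\|\le\delta$, $P=\iota\iota^*$ and $P'=\iota'\iota'^*$. This gives the statement on the spectrum. It follows that $\frac14Q\le P'\le\frac94Q$, which together with $(i)$ bounds the diagonal of $Q$. Moreover
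$$\|(1-Q)P\|\le\delta,\qquad \|(1-P)Q\|\le\frac{\delta}{1-\delta}\le2\delta,$$
and $\|P-Q\|$ is the larger of these two norms.
\end{proof}

Thus the diagonals of $P$ and $Q$ differ by a factor of order $2^n$, whereas $\|P-Q\|\to0$ as $L\to\infty$.

\subsection{The two groups}

Let $\Lambda=(\bz/64)\wr\bz$, and set
$$G=(\sA\wr\bz)\times\Lambda,\qquad H=(\sB\wr\bz)\times\Lambda,\qquad X=H .$$
We write elements of a wreath product as pairs $(f,p)$, where $f$ is a finitely supported lamp configuration and $p\in\bz$ is the position of the cursor. A generator either moves the cursor or multiplies $f(p)$ on the right by a generator of the lamp group. By Lemma \ref{bijection}, $(f,p)\mapsto(\pi\circ f,p)$ is therefore a bilipschitz bijection $\sA\wr\bz\to\sB\wr\bz$ (cf. \cite{Dyu}). We use it to transport the left action of $G$ to $X$. Then $G$ and $H$ are quasi-isometric periodic structures on $X$.

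An operator on $\ell^2(\sB^n)$ defines one on $\ell^2(\sB\wr\bz)$: for each cursor position $p$, let it act on the lamps at $p+1,\dots,p+n$. This is a unital $*$-homomorphism, and it preserves finite propagation and constant diagonals. It takes operators commuting with $\sB^n$, or with the transported action of $\sA^n$, to operators commuting with the corresponding wreath product. We keep the names $P$, $P'$, $Q$ for the images.

On $\ell^2(\Lambda)$, let $p_i$ be the projection which averages the lamp at distance $i$ to the right of the cursor, and let
$$e_j=p_1\cdots p_{j-1}(1-p_j),\qquad j\ge1.$$
These are mutually orthogonal $\Lambda$-periodic projections with traces
$$w_j=63\cdot64^{-j},$$
so $\sum_je_j=1$. The operator $e_j$ has propagation $O(j)$, and its rows have $\ell^1$-norm at most $2$.

From now on we identify $\ell^2(X)$ with $\ell^2(\sB\wr\bz)\otimes\ell^2(\Lambda)$. Then $P\otimes e_j$ is $G$-periodic, while $P'\otimes e_j$ and $Q\otimes e_j$ are $H$-periodic. All three are almost local.

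\section{Novikov-Shubin numbers above the threshold}

\begin{proof}[Proof of Theorem \ref{main}]
We divide the proof into four steps.

\medskip\noindent
Step $(i)$. Choice of the operators.

For $j\ge1$ put $t_j=2^{-j^2}$, $\alpha_j=\min(\alpha,j+2k)$, $\beta_j=\min(\beta,j+2k)$, and
$$n_j=1+\big\lceil(\alpha_j-\beta_j)j^2/2\big\rceil,\qquad
L_j=n_j+\big\lceil\beta_jj^2/2\big\rceil+j+c .$$
Here $c\geq1$ is an integer to be chosen large. Since $n_j=O(j^3)$, the numbers $\gamma_j=64\,n_j2^{-j-c}$ tend to $0$, and $\gamma=\sup_j\gamma_j$ is as small as we wish for large $c$.

If $\gamma\le1$, Lemma \ref{key}$(iii)$ applies with $n=n_j$, $L=L_j$. It gives projections $P_j$, $Q_j$ such that
\begin{equation}\label{close}
\|P_j-Q_j\|^2\le\gamma_j\,t_j^{\beta_j/2},
\end{equation}
and whose diagonal entries $\tau(P_j)$, $\tau(Q_j)$ satisfy
\begin{equation}\label{traces}
2^{-j-c-3}\le\frac{\tau(P_j)}{t_j^{\alpha_j/2}}\le1,\qquad
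2^{-j-c-3}\le\frac{\tau(Q_j)}{t_j^{\beta_j/2}}\le1 .
\end{equation}
Define
$$A=\sum_j\Big(t_jP_j+\frac1j(1-P_j)\Big)\otimes e_j,\qquad
B=\sum_j\Big(t_jQ_j+\frac1j(1-Q_j)\Big)\otimes e_j .$$
The $e_j$ are orthogonal and the $j$-th terms have norm at most $1/j$, so both series converge in norm. Hence $A$ and $B$ are almost local. They are positive, injective, and periodic for $G$ and $H$ respectively.

\medskip\noindent
Step $(ii)$. The Novikov-Shubin numbers.

We have
$$N^0_A(t)=\sum_{t_j\le t}w_j\tau(P_j)+\sum_{j\ge1/t}w_j\big(1-\tau(P_j)\big).$$
For $t<1/2$, let $m$ be the least index with $t_m\le t$. As $t\to0$ we have $m\sim\sqrt{\log_2(1/t)}$, so $t_m=t^{1+o(1)}$ and $2^{-m}=t^{o(1)}$. The sequence $\alpha_j$ is nondecreasing, so (\ref{traces}) gives
$$w_m\,2^{-m-c-3}\,t_m^{\alpha_m/2}\le N_A^0(t)\le t^{\alpha_m/2}+64^{1-1/t}.$$
If $\alpha$ is finite, then $\alpha_m=\alpha$ for small $t$, and $N^0_A(t)=t^{\alpha/2+o(1)}$. If $\alpha=\infty$, the upper bound shows that $N^0_A$ decays faster than any power. In both cases $\alpha(A)=\alpha$. The same argument gives $\alpha(B)=\beta$.

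\medskip\noindent
Step $(iii)$. Conjugacy.

Two projections at distance less than $1$ are conjugate by a unitary in the unital C$^*$-algebra they generate, whose distance from $1$ is at most twice their distance. For $\gamma<1$ this gives unitaries $U_j$ with
$$U_jP_jU_j^*=Q_j,\qquad \|U_j-1\|\le2\sqrt{\gamma_j},$$
by (\ref{close}). The series $U=1+\sum_j(U_j-1)\otimes e_j$ converges in norm. Its sum is a unitary in $\ca(X)$ with $UAU^*=B$, and $\|U-1\|\le2\sqrt\gamma\le\eps$ for large $c$.

\medskip\noindent
Step $(iv)$. Comparison.

Assume $\beta\ge2k$. Then $\beta_j\ge2k$, so $\|P_j-Q_j\|^2\le\gamma t_j^k$. For every vector $\xi$,
$$\|(1-Q_j)\xi\|^2\le(1+\eps)\|(1-P_j)\xi\|^2+(1+\eps^{-1})\gamma\,t_j^k\|\xi\|^2 .$$
Put $a_j=j^{-k}-t_j^k\in[0,1]$. The $j$-th components of $A^k$ and $B^k$ are
$$t_j^k+a_j(1-P_j)\qquad\text{and}\qquad t_j^k+a_j(1-Q_j).$$
So $B^k\le(1+\eps)A^k$ as soon as $(1+\eps^{-1})\gamma\le\eps$. The opposite inequality is obtained by exchanging $P_j$ and $Q_j$. The inequalities for $i<k$ follow because $t\mapsto t^{i/k}$ is operator monotone.
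\end{proof}

We have not imposed any rate of off-diagonal decay on the operators of Theorem \ref{main}. The next result shows that the threshold $2$ is not an effect of slow decay.

\begin{Thm}\label{rapid}
Let $X$, $G$, $H$ be as above, and let $l\ge4$ be an integer. There are comparable injective positive operators $A$, $B$, periodic for $G$ and $H$ respectively, such that
\begin{itemize}
\itm{i} for some $c>0$,
$$\sup_x\sum_y\big(|A(x,y)|+|B(x,y)|\big)\,e^{c\sqrt{d(x,y)}}<\infty;$$
\itm{ii} as $t\to0$,
$$N_A(t)\asymp t^{\frac{l+6}{l+1}},\qquad N_B(t)\asymp t^{\frac{l+5}{l+1}}.$$
\end{itemize}
In particular $\alpha(A)=2+\frac{10}{l+1}$ and $\alpha(B)=2+\frac{8}{l+1}$.
\end{Thm}
\begin{proof}
Let $P_j$, $P_j'$ be the operators of Lemma \ref{key} for $n=j$, $L=lj$. The corresponding value of $\delta$ is $\delta_j=4\sqrt j\,2^{-(l-1)j/2}$. Put $t_j=2^{-(l+1)j}$ and
$$A=\sum_j\big(8^{-j}(1-P_j)^2+t_j\big)\otimes e_j,\qquad
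B=\sum_j\big(8^{-j}(1-P'_j)^2+t_j\big)\otimes e_j .$$
The sequence $\delta_j$ is bounded, and
\begin{equation}\label{floor}
8^{-j}\delta_j^2=16j\,2^{-j}t_j\le 8t_j.
\end{equation}
Hence $8^{-j}\|P_j-P_j'\|^2\le Ct_j$ by Lemma \ref{key}$(ii)$. Comparability now follows from
$$\|(1-P'_j)\xi\|^2\le2\|(1-P_j)\xi\|^2+2\|P_j-P_j'\|^2\|\xi\|^2$$
and the symmetric inequality.

$(i)$ The operators $P_j$ and $P_j'$ change $j$ consecutive lamps, each by an element of length $O(j)$. So they have propagation $O(j^2)$. Their entries are nonnegative, with row sums $1$ and $2^j$ respectively. Thus the $j$-th term of either series has propagation $O(j^2)$, and rows of $\ell^1$-norm at most
$$2\big(8^{-j}(1+2^j)^2+t_j\big)=O(2^{-j}).$$
This proves $(i)$.

$(ii)$ Each component of $A$ or $B$ is bounded below, so finitely many of them may be ignored, and we may assume $\delta_j\le1/2$. The $j$-th component of $A$ has the eigenvalue $t_j$, with trace $w_j2^{-lj}\asymp2^{-(l+6)j}$. It also has the eigenvalue $8^{-j}+t_j\asymp8^{-j}$, with trace $\asymp64^{-j}$. Summing geometric series,
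$$N_A(t)\asymp t^{\frac{l+6}{l+1}}+t^2,$$
and the first term dominates because $l\ge4$.

On the range of $Q_j$ we have $(1-P_j')^2\le9\delta_j^2$. By (\ref{floor}), the spectrum of the $j$-th component of $B$ on that range lies in $[t_j,Ct_j]$, and this part has trace $\asymp w_j2^{-(l-1)j}\asymp2^{-(l+5)j}$. On the orthogonal complement the component equals $8^{-j}+t_j$. So $N_B(t)\asymp t^{(l+5)/(l+1)}+t^2$, and again the first term dominates.
\end{proof}

\begin{rem}
$(a)$ The heat traces in Theorem \ref{rapid} satisfy $\tau_G(e^{-tA})\asymp t^{-\alpha(A)/2}$ and $\tau_H(e^{-tB})\asymp t^{-\alpha(B)/2}$ as $t\to\infty$. So the stability theorem of \cite{PS} does not extend from Markov operators to positive convolution operators with rapidly decreasing kernels.

$(b)$ The non-increasing rearrangements of $A^{-\alpha(A)/2}$ and $B^{-\alpha(B)/2}$ both behave like $1/s$ as $s\to0$. So both operators are eccentric at $0$ in the sense of \cite{GI}, and give rise to singular traces. Here comparable operators have different asymptotic dimensions in the sense of that paper.
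\end{rem}

\section{Open manifolds of finite volume}

Let $M$ be a complete Riemannian manifold of finite volume whose universal covering $\widetilde M$ has bounded geometry, and let $\Gamma=\pi_1(M)$. Following \cite{CG}, the trace $Tr_\Gamma$ of a $\Gamma$-invariant operator is the integral of its kernel over the diagonal of a fundamental domain. With $\Delta$ the Laplacian on functions on $\widetilde M$, we set
$$N_M(t)=Tr_\Gamma\big(\chi_{[0,t]}(\Delta)\big),\qquad \alpha_0(M)=2\lim_{t\to0}\frac{\log N_M(t)}{\log t},$$
when the limit exists. In our examples $\widetilde M$ is connected and has infinite volume, so $\Delta$ has no kernel.

In this section quasi-isometries are understood in the strong sense of \cite{Roe,GI}. They are bilipschitz diffeomorphisms for which the difference of the Levi-Civita connections is bounded, together with all its covariant derivatives.

\begin{Thm}\label{volume}
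For every $n\ge4$ there are complete Riemannian $n$-manifolds $M_\alpha$, $\alpha\in[2,\infty]$, of finite volume, such that
\begin{itemize}
\itm{i} the universal coverings $\widetilde M_\alpha$ have $C^\infty$-bounded geometry and are all quasi-isometric to one another;
\itm{ii} $\alpha_0(M_\alpha)=\alpha$.
\end{itemize}
\end{Thm}

\subsection{The manifolds and their quasi-isometries}

Let $d=n-1$ and let $V=\bh^d/\Gamma_0$ be a closed oriented hyperbolic manifold. Choose five distinct points $u,q,c_0,c_1,c_2\in V$.

\begin{Lemma}\label{push}
There are $\rho>0$ and an orientation preserving quasi-isometry $\varphi$ of $\bh^d$ with the following properties. It is the identity on the $\rho$-balls around the lifts of $u$ and $q$. It maps the set of lifts of $c_1$ and $c_2$ bijectively onto the set of lifts of $c_0$, and it is isometric on the $\rho$-balls around the lifts of $c_1$ and $c_2$.
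\end{Lemma}
\begin{proof}
By Whyte's theorem \cite{Whyte}, a coarse quasi-isometry between non-amenable uniformly discrete spaces of bounded geometry is at bounded distance from a bijection. So there is a bijection between the two sets of lifts which moves points by at most some $D$.

There are finitely many $\Gamma_0$-orbits of pairs formed by a lift of $c_1$ or $c_2$ and a lift of $c_0$ at distance at most $D$. Join each such pair by a smooth embedded arc, equivariantly. Since $d\ge3$, we may arrange by general position that distinct arcs meet only at common endpoints, and that the arcs avoid all the other lifted points.

The arcs used by the bijection are pairwise disjoint. By cocompactness they have disjoint neighbourhoods of a fixed width, which stay away from the lifts of $u$ and $q$. For each orbit of arcs choose a diffeomorphism, supported in such a neighbourhood, which carries a small ball around the initial point isometrically onto a ball around the final point. Let $\varphi$ be the product of the translates of these diffeomorphisms over the arcs used. Only finitely many local models occur, so $\varphi$ and $\varphi^{-1}$ have bounded derivatives of all orders.
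\end{proof}

Let $b_j\in\{1,2\}$, $j\ge0$, be a sequence, and consider the rooted tree in which each vertex of level $j$ has $b_j$ children. To a vertex of level $j$ we associate a \emph{piece}. This is a copy of $V$ with small holes removed around
\begin{itemize}
\item the point $u$, unless $j=0$ (the upper hole);
\item the point $c_0$ if $b_j=1$, or the points $c_1,c_2$ if $b_j=2$ (the lower holes);
\item the point $q$.
\end{itemize}
Inside each $\rho$-ball we modify the metric in a fixed rotationally symmetric way, so that the piece ends in a unit round cylinder.

Join each lower hole to the upper hole of a child by a tube $S^{d-1}\times[0,1]$, compatibly with the orientations. At the hole $q$ of a piece of level $j$, attach a \emph{finger} $F_j$, namely a cylinder $S^{d-1}\times[0,R_j]$ closed by a fixed rotationally symmetric cap, where
$$R_j=2^{\sqrt j}.$$
Call the resulting manifold $W$. Let $f:W\to(0,1]$ equal $2^{-j}$ on the pieces and fingers of level $j$, and let $\log f$ interpolate along the tubes by a fixed smooth profile. Finally set
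$$M=W\times\br/\bz,\qquad g_M=g_W+f^2d\theta^2 .$$
This manifold is complete, and $\widetilde M=\widetilde W\times\br$. After rescaling $\theta$, the unit balls of $\widetilde M$ belong to a compact family of smooth models, so $\widetilde M$ has $C^\infty$-bounded geometry.

There are $b_0\cdots b_{j-1}$ pieces of level $j$. Put
$$v_j=2^{-j}b_0\cdots b_{j-1}=2^{-m_j},\qquad m_j=\#\{i<j:b_i=1\}.$$
Then the volume of $M$ is comparable to $\sum_jv_jR_j$.

\begin{Prop}\label{qi}
The quasi-isometry class of $\widetilde M$ does not depend on the sequence $(b_j)$.
\end{Prop}
\begin{proof}
Let $W'$ and $f'$ correspond to the constant sequence $b_j=1$. We construct a quasi-isometry $\Phi:\widetilde W\to\widetilde W'$ with $f'\circ\Phi=f$. Since $d\log f$ is bounded with all its derivatives, $\Phi\times\mathrm{id}_\br$ is then a quasi-isometry of the warped products.

The sphere $S^{d-1}$ is simply connected. So $\widetilde W$ is a tree of perforated copies of $\bh^d$, joined by tubes and carrying fingers. Consider any such copy in $\widetilde W$ and any copy of the same level in $\widetilde W'$. There is a map from the first to the second, given by $\varphi$ or by the identity, which preserves the three kinds of holes and is isometric near each hole. In the target, the holes of each kind form a single $\Gamma_0$-orbit. Composing with an element of $\Gamma_0$, we can therefore send one prescribed hole to any prescribed hole of the same kind, without changing the bounds.

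Start by mapping a copy of level $0$ to a copy of level $0$. Once a copy has been mapped, its tubes are matched bijectively with the tubes of its image, and matched tubes lead to copies of equal level. Map each of these new copies so that the hole by which it is entered goes to the corresponding hole. By induction, all the copies of $\widetilde W$ are mapped bijectively to those of $\widetilde W'$.

It remains to extend the map over tubes and fingers. At the two ends of a tube the map is given by two elements of $SO(d)$. We extend it by
$$(\omega,t)\mapsto(\rho_t\omega,t),$$
where $\rho_t$ is a path joining them, constant near its ends and with uniformly bounded derivatives. Matched fingers have the same length, so the map extends over them by a rotation. The resulting diffeomorphism has uniformly bounded derivatives, as does its inverse, and it carries $f$ to $f'$.
\end{proof}

\subsection{The spectral density function}

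\begin{Prop}\label{density}
Suppose $\sum_jv_jR_j<\infty$. There are constants $c,C>0$ such that, for small $\lambda>0$,
$$c\,\lambda^2\sum_{R_j\ge C/\lambda}v_jR_j\ \le\ N_M(\lambda^2)\ \le\ C\,\lambda^2\sum_{R_j\ge c/\lambda}v_jR_j .$$
\end{Prop}
\begin{proof}
Over a finger of level $j$, the manifold $\widetilde M$ is the Riemannian product $F_j\times\br$. Its stabilizer in $\Gamma$ acts by translations through multiples of $2^{-j}$, and there are $b_0\cdots b_{j-1}$ orbits of such regions. Let $\mathcal L_j$ be a positive operator on $F_j$ with eigenvalues $\mu_i$. By Fourier transform in the second variable, the operator $\mathcal L_j-\partial^2$ on all these regions has $\Gamma$-spectral density function
\begin{equation}\label{fourier}
t\mapsto\frac{v_j}{\pi}\sum_i(t-\mu_i)_+^{1/2}.
\end{equation}

For the lower bound, restrict the Dirichlet form $\mathcal E$ of $\widetilde M$ to functions supported over the cylindrical parts of the fingers. If $R_j\ge C/\lambda$, the Dirichlet Laplacian on $S^{d-1}\times[0,R_j]$ has at least $c\lambda R_j$ eigenvalues below $\lambda^2/2$. The bound follows from (\ref{fourier}) and min-max.

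For the upper bound, let $\Omega$ be the part of $\widetilde M$ lying outside the fingers. Let $\Omega^+$ be the union of $\Omega$ with the first unit collar of every finger. Cut $\Omega^+$ in the middle of the tubes. Each part has the form $Z\times\br$, and on it $f$ varies by a factor at most $2$. Here $Z$ is one of finitely many connected manifolds with boundary on which $\Gamma_0$ acts cocompactly.

Since $\Gamma_0$ is not amenable, $\|h\|^2\le C\|\nabla h\|^2$ for all $h\in H^1(Z)$. This is Brooks' theorem \cite{Brooks}. It follows by applying the spectral gap of $\Gamma_0$ to the averages of $h$ over fundamental domains, and the Poincar\'e inequality to adjacent domains. Integrating over $\br$ and summing over the parts, we get $\kappa>0$ such that $\mathcal E_{\Omega^+}(h)\ge2\kappa\|h\|^2_{\Omega^+}$. Hence
$$\mathcal E(h)\ \ge\ \kappa\|h\|_\Omega^2+\sum_{\text{fingers}}\Big(\tfrac12\mathcal E_{F_j\times\br}(h)+\kappa\|h\|^2_{\text{collar}\times\br}\Big).$$
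Regard the right hand side as a direct sum of forms, with no matching conditions. The first summand has no spectrum below $\kappa$. The others correspond to the operators $\frac12(\mathcal L_j-\partial^2)$, where $\mathcal L_j$ is the Neumann Laplacian of $F_j$ plus $2\kappa$ times the characteristic function of the collar.

Integrating along the finger, starting from the collar, gives $\mathcal L_j\ge c/R_j^2$. Next, cut $F_j$ into segments whose length is a small multiple of $1/\lambda$. For small $\lambda$, the Poincar\'e inequality shows that each segment has only one Neumann eigenvalue below $2\lambda^2$. So $\mathcal L_j$ has at most $C(1+\lambda R_j)$ eigenvalues below $2\lambda^2$, and it has none unless $R_j\ge c/\lambda$. The upper bound now follows from (\ref{fourier}) and min-max.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
Part $(i)$ holds for any choice of the sequences, by Proposition \ref{qi}.

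For $\alpha=\infty$ take $b_j=1$ for all $j$. Then $v_jR_j=2^{-j+\sqrt j}$ is summable. The condition $R_j\ge c/\lambda$ means $j\ge\log_2^2(c/\lambda)$. So Proposition \ref{density} shows that $N_M(\lambda^2)$ decays faster than any power of $\lambda$.

For $2\le\alpha<\infty$, the increments of the sequence $(\alpha-1)\sqrt j+2\log_2j$ lie in $[0,1]$ for large $j$. We can therefore choose $(b_j)$ so that
$$m_j=(\alpha-1)\sqrt j+2\log_2j+O(1).$$
Then $v_jR_j\asymp j^{-2}R_j^{-(\alpha-2)}$, which is summable, so $M$ has finite volume. Both sums in Proposition \ref{density} run over $j\ge m$, for an index $m\sim\log_2^2(1/\lambda)$ with $R_m\asymp1/\lambda$. They are bounded above by $CR_m^{-(\alpha-2)}$, and below by their first term. Hence both equal $\lambda^{\alpha-2+o(1)}$, and $N_M(\lambda^2)=\lambda^{\alpha+o(1)}$. This means $\alpha_0(M)=\alpha$.
\end{proof}

\begin{rem}
The manifolds of Theorem \ref{volume} are not compact, and the operators of Theorems \ref{main} and \ref{rapid} do not have finite propagation. So neither construction gives two closed manifolds with quasi-isometric universal coverings and different Novikov-Shubin numbers. They do restrict the possible proofs of invariance in that setting. Such a proof must use the compactness of the base. For values above $2$, it must also use more than the comparability of periodic almost local operators with rapidly decreasing kernels.
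\end{rem}

\end{document}
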